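\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1: }}{\hfill$\blacksquare$\par\medskip}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\cone}{{\bowtie}}
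\newcommand{\tr}{\operatorname{tr}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\sm}{\smallsetminus}

\begin{document}
\title{The critical set of periodic Sturm-Liouville operators\\
with arbitrary nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Cc$ be the critical set of $F(u)=-u''+f(u)$ on $H^p(\Ss^1)$, $p>1/2$.
Burghelea, Saldanha and Tomei found a global normal form for $\Cc$ when $f$ is
generic and $f'$ is surjective. We remove both hypotheses. For every smooth
non-affine $f$, after deletion of an explicit and generically empty set, $\Cc$
is ambient diffeomorphic to a disjoint union with one component for each
integer $n\ge0$ such that $-n^2$ is interior to the image of $f'$. The component
is a hyperplane for $n=0$ and the product of a cone with Hilbert space for
$n>0$. No deletion is needed if and only if all the numbers $-n^2$ are regular
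values of $f'$. We also determine exactly when it suffices to discard the
isolated points of $\Cc$. For analytic $f$ this always suffices up to
homeomorphism.
\end{abstract}

{\noindent\bf MSC-class:} 34B15; 34B24; 46T05.

\section{Introduction}

The geometric study of an equation $F(u)=b$ starts from the set where $F$ fails
to be a local diffeomorphism. We describe this set, up to a global change of
variables, for periodic Sturm-Liouville operators with an arbitrary smooth
nonlinearity.

Let $\Ss^1=\RR/2\pi\ZZ$, let $p>1/2$ be real and let $f:\RR\to\RR$ be smooth.
The operator
\[ F:H^p(\Ss^1)\to H^{p-2}(\Ss^1),\qquad F(u)=-u''+f(u), \]
is smooth and Fredholm of index $0$. Its \textit{critical set} $\Cc$ consists of
those $u$ for which $v''=f'(u)v$ has a nonzero periodic solution. Let $\Cc^\ast$
be the set of non-isolated points of $\Cc$. For affine $f$ the set $\Cc$ is
empty or the whole space, so \textit{we assume throughout that $f$ is not
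affine}.

The subject goes back to the global fold of Ambrosetti and Prodi (\cite{AP},
\cite{BP}). Under Dirichlet conditions on an interval, the critical set is
generically ambient diffeomorphic to a union of parallel hyperplanes, whatever
the image of $f'$ (\cite{BT}, \cite{BST1}). Under periodic conditions, double
eigenvalues produce conical singularities. Let $\Sigma_0\subset\RR^3$ be the
plane $z=0$, set
\[ \Sigma_n=\{x^2+y^2=\tan^2z,\ |z-2\pi n|<\pi/2\}\quad(n>0),\qquad
\Sigma=\bigcup_{n\ge0}\Sigma_n, \]
and write $\HH$ for the real Hilbert space $\ell^2$. Define the closed set of
\textit{degenerate resonances}
\[ E=\{x\in\RR \mid f''(x)=0 \textrm{ and } f'(x)=-n^2 \textrm{ for some }
n\in\ZZ\}. \]
After treating $f(x)=x^2/2$ in \cite{BST2}, Burghelea, Saldanha and Tomei proved
in \cite{BST3} that $(H^p(\Ss^1),\Cc^\ast)$, $p\ge1$, is diffeomorphic to
$(\RR^3,\Sigma)\times\HH$ under three assumptions: $f'$ is surjective, the
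critical points of $f'$ have bounded finite order, and $f'''\ne0$ on $E$. We
know of no later extension. Surjectivity excludes the asymptotically linear
nonlinearities of Ambrosetti-Prodi type, the pendulum, and all polynomials of
odd degree.

For a general $f$, set
\begin{gather*}
J_f=\{n\in\ZZ \mid n\ge0,\ -n^2\in\interior f'(\RR)\},\qquad
\Sigma_f=\bigcup_{n\in J_f}\Sigma_n,\\
\Ee=\{u\in H^p(\Ss^1)\mid u(\Ss^1)\subset E\}.
\end{gather*}
The set $\Ee$ is a closed subset of $\Cc$. It consists of constant functions
unless $E$ contains an interval. By Sard's theorem, it is empty for the
nonlinearity $f(x)+cx$ for almost every $c$.

\begin{theo}\label{theo:main}
For every smooth non-affine $f$, the pair $(H^p(\Ss^1)\sm\Ee,\ \Cc\sm\Ee)$ is
diffeomorphic to $(\RR^3,\Sigma_f)\times\HH$. The points with
$\dim\ker DF(u)=2$ correspond to the vertices of the cones.
\end{theo}

The second result says when the deletion of $\Ee$ can be avoided.

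\begin{theo}\label{theo:sharp}
Let $f$ be smooth and non-affine.
\begin{enumerate}[(a)]
\item $(H^p(\Ss^1),\Cc)$ is diffeomorphic to $(\RR^3,\Sigma_f)\times\HH$ if and
only if $E=\emptyset$.
\item $(H^p(\Ss^1),\Cc^\ast)$ is diffeomorphic to $(\RR^3,\Sigma_f)\times\HH$ if
and only if every point of $E$ is a strict local extremum of $f'$.
\item $(H^p(\Ss^1),\Cc^\ast)$ is homeomorphic to $(\RR^3,\Sigma_f)\times\HH$ if
every point of $E$ either is a strict local extremum of $f'$ or has a
neighborhood in which $f'$ is strictly monotone. This covers all analytic $f$.
\end{enumerate}
If the condition in (a) or (b) fails, the pair in that item is not diffeomorphic
to $(\RR^3,\Sigma')\times\HH$ for any union $\Sigma'$ of sets $\Sigma_n$.
\end{theo}

Since $J_f$ is an interval of integers, the conclusion of \cite{BST3} holds
exactly when $\inf f'=-\infty$, $\sup f'>0$ and the condition in (b) is
satisfied. For the pendulum $f(x)=A\sin x$, $A>0$, the set $\Cc^\ast$ consists
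of a hyperplane and $\lceil\sqrt A\,\rceil-1$ cones. For $f(x)=x^4$, the pair
$(H^p(\Ss^1),\Cc)$ is homeomorphic but not diffeomorphic to
$(\RR^3,\Sigma)\times\HH$. Item (c) is only a sufficient condition: we do not
determine the topology of $\Cc$ at other points of $E$, where $f'$ is
necessarily flat.

The proof in \cite{BST3} contracts a family of potentials $q=f'\circ u$ within a
level of the monodromy map, and returns to $u$ through a right inverse of $f'$.
If $f'$ is not onto, the contraction must respect pointwise bounds
$a\le q\le b$. Such bounds can change the topology, as they do for curves with
constrained curvature (\cite{SZ}). The central point of this paper is that they
do not for the sets which make up $\Cc$. An obstruction to shrinking the bounds
would be a potential which switches between $a$ and $b$ at the zeros of two
periodic solutions, and an energy argument shows that there is none.

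Section 2 carries out this contraction. Section 3 lifts families of potentials
to families of functions $u$. It uses fast oscillations, as in \cite{MST} and in
the relaxation of control problems, and needs no genericity. Section 4 computes
the homotopy types of the strata of $\Cc$. Section 5 obtains a normal form for
one component, following the topological scheme of \cite{BST3}, and Section 6
assembles the components to prove Theorem~\ref{theo:main}.
Theorem~\ref{theo:sharp} is proved in Section 7. Section 8 shows that the normal
form fails if $f$ may depend on $t$.

\section{The monodromy of potentials with bounded range}

For $q\in L^\infty(\Ss^1)$, let $v_1,v_2$ be the solutions of $v''=qv$ for which
\[ \Phi_q=\begin{pmatrix}v_1&v_2\\v_1'&v_2'\end{pmatrix}
\textrm{ satisfies }\Phi_q(0)=I,\quad\textrm{and set}\quad
N_q=\begin{pmatrix}-v_1v_2&-v_2^2\\v_1^2&v_1v_2\end{pmatrix}. \]
Lift $\Phi_q$ to a path starting at $I$ in the universal cover $G$ of
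$SL(2,\RR)$. Its value at $2\pi$ is the \textit{monodromy} $\mu(q)$. The map
$\mu$ is smooth, and variation of constants gives (\cite{BST3},
Proposition~2.1)
\begin{equation}\label{eq:Dmu}
\mu(q)^{-1}D\mu(q)w=\int wN_q .
\end{equation}
Unmarked integrals are over $[0,2\pi]$. On bounded subsets of $L^\infty$, the
matrix $\Phi_q(2\pi)$ and its first two derivatives in $q$ are bounded. On such
subsets $q\mapsto\Phi_q\in C^0([0,2\pi])$ is weak$^\ast$ continuous, by
Arzel\`a-Ascoli and the integral equation. Hence so are $N_q$ and $\mu(q)$.

Identify $(x,y,z)\in\RR^3$ with
$\left(\begin{smallmatrix}x&y+z\\y-z&-x\end{smallmatrix}\right)\in sl(2,\RR)$,
whose determinant is $z^2-x^2-y^2$. For $\xi\in\RR^3\sm\{0\}$, the function
$\langle\xi,N_q\rangle$ is a nonzero quadratic form in $v_1,v_2$. It has
finitely many zeros in $[0,2\pi]$, and if it changes sign it is a product of two
independent solutions. In particular, $\mu:C^0(\Ss^1)\to G$ is a submersion.

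We recall some Floquet theory (\cite{BES}, Chapters 1 and 2). Write the periodic
eigenvalues of $-d^2/dt^2+q$ as
\[ \lambda_0<\lambda_1^-\le\lambda_1^+<\lambda_2^-\le\lambda_2^+<\cdots,
\qquad\textrm{and put }\lambda_0^\pm=\lambda_0. \]
They are continuous in $q$, and increase strictly when a nonzero nonnegative
function is added to $q$. For a constant $c$ we have
$\lambda_n^\pm(q+c)=\lambda_n^\pm(q)+c$ and $\lambda_n^\pm(c)=n^2+c$. Zero is an
eigenvalue if and only if $\tr\mu(q)=2$, and a double one if and only if
$\Phi_q(2\pi)=I$. Also, $\tr\mu(q)\ge2$ if and only if $\lambda_0\ge0$ or
$\lambda_n^-\le0\le\lambda_n^+$ for some $n>0$. Finally, we use the
\textit{first order formula}: if $\lambda_n^-(q)=\lambda_n^+(q)=0$ then, up to
$O(|w|_{L^\infty}^2)$, the numbers $\lambda_n^\pm(q+w)$ are the extreme values
of $\int wv^2/\int v^2$ over the nonzero periodic solutions of $v''=qv$.

Let $\cone\subset\RR^3$ be the cone $z^2=x^2+y^2$ and let $g_n=\mu(-1)^n$,
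$n\in\ZZ$, be the lifts of $I$. Thus $g_n=\mu(-n^2)$ for $n>0$. The maps
$A\mapsto g_n\exp A$ are diffeomorphisms from $\Omega=\{\det A<\pi^2\}$ onto the
components of $\{\tr>-2\}\subset G$, and $\tr\exp A=2\cos\sqrt{\det A}$. Set
\[ S_n=g_n\exp(\cone),\qquad \widehat S_0=S_0,\qquad
\widehat S_n=g_n\exp\{z^2\le x^2+y^2\}\quad(n>0). \]
These sets are closed in $G$. The sets of potentials $\{\lambda_0\ge0\}$ and
$\{\lambda_n^-\le0\le\lambda_n^+\}$ are connected, being regions bounded by
graphs over the functions of mean zero. They contain the constants $0$ and
$-n^2$, respectively. Therefore, for $n\ge0$,
\begin{equation}\label{eq:floquet}
\mu(q)\in\widehat S_n\iff\lambda_n^-\le0\le\lambda_n^+,\qquad
\mu(q)\in S_n\iff\lambda_n^-\lambda_n^+=0 .
\end{equation}
In particular, $-n^2$ is the only constant in $\mu^{-1}(\widehat S_n)$.

For $n>0$ there are four \textit{strata of order $n$}: the vertex $\{g_n\}$, the
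two components of $S_n\sm\{g_n\}$, and $\widehat S_n\sm S_n$. The last one is a
component of $G\sm S_n$. Since $\lambda_0$ is simple, $\mu$ takes the connected
set $\{\lambda_0=0\}$ into one component of $S_0\sm\{g_0\}$. This component is
the only \textit{stratum of order $0$}.

The first half of the next proof is the usual derivation of a bang-bang
condition, familiar from extremal problems for spectral gaps (\cite{AS},
\cite{KO}).

\begin{lemma}\label{lemma:key}
Let $n>0$, $a<-n^2<b$, and let $q\in L^\infty(\Ss^1)$ satisfy $a\le q\le b$ and
$\mu(q)=g_n$. Then there is $r\in C^0(\Ss^1)$ with $a<r<b$ and $D\mu(q)(r-q)=0$.
\end{lemma}

\begin{pf}
The vectors $\int(r-q)N_q$, for continuous $r$ with $a<r<b$, form a convex
subset of $\RR^3$. Suppose that it misses the origin. Then there is $\xi\ne0$
such that $Q=\langle\xi,N_q\rangle$ satisfies $\int(r-q)Q\le0$ for all these
$r$. By dominated convergence, the inequality also holds for the function $r$
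equal to $b$ where $Q>0$ and to $a$ where $Q<0$. Now the integrand is
nonnegative, so that, almost everywhere,
\[ q=b\ \textrm{ on }\{Q>0\},\qquad q=a\ \textrm{ on }\{Q<0\}. \]
As $q$ is neither of the constants $a,b$, the function $Q$ changes sign. Hence
$Q=vw$ for independent solutions $v,w$, both periodic since $\Phi_q(2\pi)=I$.
Order them so that $vw'-v'w>0$. They have no common zero and, by periodicity and
Sturm separation, both have zeros.

The periodic function $e=(v')^2-qv^2$ is constant between consecutive zeros of
$Q$, and it does not jump at the zeros of $v$. At a zero of $w$ we have
$Q'=vw'>0$, so $q$ jumps from $a$ to $b$ and $e$ drops by $(b-a)v^2>0$. Thus $e$
is monotone and not constant, contradicting periodicity.
\end{pf}

For the rest of the section fix $n\ge0$ and $a<-n^2<b$. For $s>0$ let $I_s$ be
the image of $[a,b]$ under the homothety with center $-n^2$ and ratio $s$. Set
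\[ K_s=\{q\in L^\infty(\Ss^1)\mid q(t)\in I_s\textrm{ a.e.}\},\qquad
K_s^c=K_s\cap C^0(\Ss^1). \]
The set $K_s$ is weak$^\ast$ compact. We give $K_s^c$ the topology of the sup
norm.

\begin{prop}\label{prop:squeeze}
For every $s\in(0,1]$ there is a homotopy of maps $K_1^c\to K_1^c$ which starts
at the identity, ends with image in $K_s^c$, and preserves $\mu^{-1}(W)$ for
each stratum $W$ of order $n$.
\end{prop}

\begin{pf}
Fix $s\in(0,1]$. We construct, for some $\delta>0$, a deformation of
$K^c_{s+\delta}$ into $K^c_{s-\delta}$. To each $q_0\in K_s$ we first assign a
weak$^\ast$ open neighborhood $O$ in $K_2$, a number $s'\in(0,s)$ and a map
$r_O:O\to K^c_{s'}$ which is locally Lipschitz in the sup norm.

(i) If $\mu(q_0)\notin S_n$, take $O$ disjoint from $\mu^{-1}(S_n)$ and
$r_O=-n^2$.

(ii) Suppose $\mu(q_0)\in S_n\sm\{g_n\}$. By \eqref{eq:Dmu},
$D(\tr\mu)(q)w=\int wQ_q$, where $Q_q=\tr(\Phi_q(2\pi)N_q)$. The matrix
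$\Phi_{q_0}(2\pi)-I$ is nilpotent and nonzero. It thus has the form
$\pm\left(\begin{smallmatrix}-\alpha\beta&\alpha^2\\
-\beta^2&\alpha\beta\end{smallmatrix}\right)$, and
$Q_{q_0}=\pm(\alpha v_1+\beta v_2)^2$. Let $r_O(q)$ be the constant
$\int qQ_q/\int Q_q$, which is weak$^\ast$ continuous near $q_0$. At $q_0$ it is
interior to $I_s$, because $q_0$ is not identically an endpoint of $I_s$. Take
$O$ small and disjoint from $\mu^{-1}(g_n)$. Then
$D(\tr\mu)(q)(r_O(q)-q)=0$ on $O$.

(iii) If $\mu(q_0)=g_n$, then $n>0$. Apply Lemma~\ref{lemma:key} to $q_0$ and
the interval $I_s$ to obtain $r_0$. Choose $\ell_1,\ell_2,\ell_3\in C^0(\Ss^1)$
such that the vectors $\int\ell_iN_{q_0}$ are independent. Define
$r_O(q)=r_0+\sum c_i(q)\ell_i$ by the linear system $\int(r_O(q)-q)N_q=0$. The
$c_i$ are weak$^\ast$ continuous near $q_0$ and vanish at $q_0$, so a small $O$
will do. Then $D\mu(q)(r_O(q)-q)=0$ on $O$.

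Finitely many such sets $O_j$ cover $K_s=\bigcap_{\delta>0}K_{s+\delta}$. By
compactness they cover $K_{s+\delta}$ for small $\delta$, and we may assume
$s'_j\le s-2\delta$ for all $j$. The weak$^\ast$ topology on $K_2$ is given by
the metric $\sum_m2^{-|m|}|\int(q-\tilde q)e^{imt}|$, which is dominated by a
multiple of the sup norm. Take a partition of unity $\chi_j$ on $K_{s+\delta}$,
Lipschitz in this metric, with closed supports in the $O_j$. We obtain a locally
Lipschitz map $r=\sum\chi_jr_{O_j}:K^c_{s+\delta}\to K^c_{s-2\delta}$. The
equation $dq/d\tau=r(q)-q$ is equivalent to
\[ q(\tau)=e^{-\tau}q(0)+\int_0^\tau e^{\tau'-\tau}r(q(\tau'))\,d\tau'. \]
The right side is a convex combination, so Picard iteration stays in the closed
convex set $K^c_{s+\delta}$. The velocity is bounded, and we get a continuous
semiflow for all $\tau\ge0$. The formula shows that it preserves
$K_1^c\cap K^c_{s+\delta}$ and that $q(\log3)\in K^c_{s-\delta}$.

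Near a potential with $\mu(q)=g_n$, only terms of type (iii) are present, so
$\mu$ is constant along trajectories there. The set of times at which a
trajectory lies in $\mu^{-1}(g_n)$ is therefore open and closed. Near a
potential with $\mu(q)\in S_n$, only types (ii) and (iii) are present, so
$\tr\mu$ is constant along trajectories there. Since $S_n$ is open in
$\{\tr=2\}$, the set of times spent in $\mu^{-1}(S_n)$ is also open and closed.
Thus $\mu(q(\tau))$ stays at $g_n$, or in one component of $S_n\sm\{g_n\}$, or
in one component of $G\sm S_n$. The strata are preserved.

Let $s_\ast$ be the infimum of the numbers $s\in(0,1]$ for which the proposition
holds. Suppose $s_\ast>0$ and apply the construction with $s=s_\ast$. We can
deform $K_1^c$ into $K_1^c\cap K^c_{s_\ast+\delta}$ and then flow into
$K^c_{s_\ast-\delta}$, a contradiction.
\end{pf}

\begin{coro}\label{coro:linear}
Let $W$ be a stratum of order $n$ and let $q:\Ss^k\to K_1^c\cap\mu^{-1}(W)$ be
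continuous, $k\ge0$. If $n>0$, assume that $\mu\circ q$ is null-homotopic in
$W$. Then $q$ is null-homotopic in $K_1^c\cap\mu^{-1}(W)$.
\end{coro}

\begin{pf}
The constant $-n^2$ has a neighborhood in $C^0(\Ss^1)$, contained in $K_1^c$, of
the form $O\times B$, where $B$ is a ball, $O\subset G$ and $\mu$ is the
projection. For $n>0$ let $O$ be the image under $g_n\exp$ of a small ball about
$0$, so that $O\cap W\hookrightarrow W$ is a homotopy equivalence. For $n=0$
choose $O$ so that $O\cap W$ is a disk. Proposition~\ref{prop:squeeze} deforms
$q$ into $(O\cap W)\times B$, where it is null-homotopic.
\end{pf}

\section{Lifting to the nonlinear monodromy $\mu_f$}

From now on $X=H^p(\Ss^1)$, $h=f'$ and $\mu_f(u)=\mu(h\circ u)$. Consider the
open sets
\[ \Rr=\{u\in X\mid h'\circ u\not\equiv0\}\ \subset\ \Mm=X\sm\Ee. \]
By \eqref{eq:Dmu}, $\mu_f(u)^{-1}D\mu_f(u)w=\int h'(u)\,w\,N_{h\circ u}$. A
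vector $\xi$ orthogonal to all these integrals satisfies
$h'(u)\langle\xi,N_{h\circ u}\rangle\equiv0$. Hence $\mu_f$ is a submersion on
$\Rr$. Below, $\Ss^{-1}$ is empty and the ball $\BB^0$ is a point.

\begin{prop}\label{prop:lift}
Let $k\ge-1$ and $[a,b]\subset h(\RR)$, $a<b$. Let $\gamma:\Ss^k\to\Rr$ and
$q:\BB^{k+1}\to C^0(\Ss^1)$ be continuous, with $q(s)=h\circ\gamma(s)$ on
$\Ss^k$. Assume that each $q(s)$ takes values in $[a,b]$ and is neither of the
constants $a,b$. Then $\gamma$ has a continuous extension
$\Gamma:\BB^{k+1}\to\Rr$ such that $\mu_f\circ\Gamma$ and $\mu\circ q$ have the
same image.
\end{prop}

\begin{pf}
Reparametrize the ball so that $q(s)=q(s/|s|)$ for $|s|\ge1/2$. We shall obtain
$\mu_f\circ\Gamma=\mu\circ q$.

\textit{Weights.} By the mean value theorem there are $x_1,x_2,x_3$ with
$a=h(x_1)<h(x_2)<h(x_3)=b$ and $h'(x_2)\ne0$. Let $e_j:[a,b]\to[0,1]$ be the
piecewise affine functions with nodes $h(x_i)$ and $e_j(h(x_i))=\delta_{ij}$.
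Then $\sum e_j=1$, $\sum e_j(y)h(x_j)=y$, and $e_2>0$ on $(a,b)$. Set
\begin{align*}
u_0(s)&=\min(1,2|s|)\,\gamma(s/|s|),& \alpha_0(s)&=\max(0,2|s|-1),\\
u_j(s)&=x_j,& \alpha_j(s)&=(1-\alpha_0(s))\;e_j\circ q(s)\qquad(j=1,2,3),
\end{align*}
with $u_0(0)=0$. Then $\sum\alpha_j=1$ and $\sum\alpha_j(s)h(u_j(s))=q(s)$.
Moreover, the continuous nonnegative function
\[ m(s)=\sum_{j=0}^3\alpha_j(s)\,h'(u_j(s))^2 \]
is not identically zero on $\Ss^1$ for any $s$. Indeed, if $\alpha_0(s)>0$ this
holds because $\gamma$ takes values in $\Rr$. Otherwise it holds because $q(s)$
takes some value in $(a,b)$.

\textit{Oscillation.} Cut $\Ss^1$ into $l$ equal intervals. Cut each of them into
four consecutive pieces, with lengths proportional to the values of
$\alpha_0(s),\dots,\alpha_3(s)$ at its left endpoint. Let $\chi_{j,l}(s)$ be the
indicator function of the union of the $j$-th pieces, convolved with a
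nonnegative mollifier of width $l^{-2}$. These functions add up to $1$ and are
continuous in $s$ with values in $C^\infty(\Ss^1)$. Hence
\[ U_l(s)=\sum_{j=0}^3\chi_{j,l}(s)\,u_j(s) \]
defines continuous extensions $\BB^{k+1}\to X$ of $\gamma$, uniformly bounded in
the sup norm. Outside a set of measure $O(1/l)$, $U_l(s)$ equals $u_j(s)$ on the
$j$-th pieces. Comparison with Riemann sums shows that, for any continuous
$\phi:\RR\to\RR$,
\[ \phi(U_l(s))\longrightarrow\sum_j\alpha_j(s)\,\phi(u_j(s))
\qquad\textrm{weak}^\ast,\ \textrm{as }l\to\infty. \]
This limit and the following ones are uniform in $s$. Taking $\phi=h$ gives
$\mu_f(U_l(s))\to\mu(q(s))$ and $N_{h\circ U_l(s)}\to N_{q(s)}$ in the sup norm.
Taking $\phi=(h')^2$ gives $h'(U_l(s))^2\to m(s)$ weak$^\ast$.

\textit{Correction.} For fixed $l$, the $\RR^3$-valued functions
$h'(U_l(s))N_{q(s)}$ form a compact family in $L^1(\Ss^1)$. Mollify them on
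$\Ss^1$, with a width independent of $s$, into smooth functions $\ell_l(s)$ at
$L^1$ distance less than $1/l$. The $\ell_l(s)$ are uniformly bounded in the sup
norm. For large $l$, and $c$ in a small ball of $\RR^3$ independent of $l$ and
$s$, define
\[ \zeta_{l,s}(c)=\log\Big(\mu(q(s))^{-1}\,
\mu_f\big(U_l(s)+\langle c,\ell_l(s)\rangle\big)\Big)\in\RR^3. \]
The second derivatives of $\zeta_{l,s}$ are uniformly bounded. By the limits
above, $\zeta_{l,s}(0)\to0$ and $D\zeta_{l,s}(0)\to P(s)$, where
\[ P(s)c=\int m(s)\,\langle c,N_{q(s)}\rangle\,N_{q(s)} . \]
The matrix $P(s)$ is positive definite and continuous in $s$. So, for large $l$,
the map $c\mapsto c-P(s)^{-1}\zeta_{l,s}(c)$ is a contraction of ratio $1/2$ of
a fixed small ball. Its fixed point $c_l(s)$ is continuous in $s$, vanishes on
$\Ss^k$, and tends to $0$. Set
$\Gamma(s)=U_l(s)+\langle c_l(s),\ell_l(s)\rangle$. Then
$\mu_f(\Gamma(s))=\mu(q(s))$. Since $\int h'(\Gamma(s))^2\to\int m(s)>0$, the
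image of $\Gamma$ lies in $\Rr$ for large $l$.
\end{pf}

\section{The homotopy type of the strata}

Regard the eigenvalues of the potential $h\circ u$ as functions of $u$, and
define the following subsets of $\Mm$:
\[ \Cc_n=\{\lambda_n^-\lambda_n^+=0\},\quad
\widehat\Cc_n=\{\lambda_n^-\le0\le\lambda_n^+\},\quad
\Uu_n^+=\{\lambda_n^+<0\},\quad \Uu_n^-=\{\lambda_n^->0\}. \]
Thus $\Cc\sm\Ee$ is the disjoint union of the $\Cc_n$, and
$\Mm\sm\widehat\Cc_n=\Uu_n^+\sqcup\Uu_n^-$.

\begin{lemma}\label{lemma:empty}
For every $n$, $\widehat\Cc_n\subset\Rr$. If $n\notin J_f$ then
$\widehat\Cc_n=\emptyset$.
\end{lemma}

\begin{pf}
Let $u\in\widehat\Cc_n$. If $h'\circ u\equiv0$ then $h\circ u$ is a constant,
necessarily $-n^2$, and $u\in\Ee$. So $u\in\Rr$. If $n\notin J_f$ then $h+n^2$
does not change sign, and strict monotonicity of the eigenvalues forces
$h\circ u\equiv-n^2$. This is an extreme value of $h$, so $h'\circ u\equiv0$, a
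contradiction.
\end{pf}

\begin{theo}\label{theo:strata}
The manifold $\Mm$ is contractible. Moreover, for $n\in J_f$:
\begin{enumerate}[(a)]
\item $\Uu_n^+$ and $\Uu_n^-$ are nonempty and contractible;
\item if $n=0$, then $\Cc_0$ is nonempty and contractible;
\item if $n>0$, then $\mu_f:\Mm\cap\mu_f^{-1}(W)\to W$ is a homotopy equivalence
for each stratum $W$ of order $n$.
\end{enumerate}
\end{theo}

\begin{pf}
By Lemma~\ref{lemma:empty} all these sets are manifolds, so it suffices to
consider homotopy groups.

Let $\gamma:\Ss^k\to\Mm$ be continuous and fix $x_0$ with $h'(x_0)\ne0$. By
compactness, for all small $\epsilon$ each $\gamma(s)$ takes a value outside $E$
on $(\epsilon,2\pi-\epsilon)$. Take a smooth $\chi:\Ss^1\to[0,1]$ supported in
$(-\epsilon,\epsilon)$ with $\chi(0)=1$. The homotopy
$\gamma_\tau=\gamma+\tau\chi\cdot(x_0-\gamma)$, $\tau\in[0,1]$, stays in $\Mm$
and ends in the convex set $\{u(0)=x_0\}\subset\Rr$. So $\Mm$ is contractible.

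For (a) we treat $\Uu_n^+$; the other case is symmetric. This set contains the
constants $x$ with $h(x)<-n^2$ and $h'(x)\ne0$, which exist since $n\in J_f$.
Suppose that $\gamma$ takes values in $\Uu_n^+$. The homotopy $\gamma_\tau$
changes the potentials by a bounded amount on an interval of length $2\epsilon$.
For small $\epsilon$ their monodromies avoid $\widehat S_n$, so $\gamma_\tau$
stays in $\Uu_n^+$. Choose $[a,b]\subset h(\RR)$ containing all values of the
potentials $q(s)=h\circ\gamma_1(s)$, with $a<h(x_0)<b$. For small $\delta>0$,
the potentials
\[ (1-\tau)q(s)+\tau(a+\delta)\ \le\ q(s)+\delta \]
have $\lambda_n^+<0$, and none of them is the constant $a$ or $b$. They define a
map on $\BB^{k+1}$. Proposition~\ref{prop:lift} and \eqref{eq:floquet} extend
$\gamma_1$ to $\Gamma:\BB^{k+1}\to\Mm\sm\widehat\Cc_n$. By connectedness,
$\Gamma$ takes values in $\Uu_n^+$.

For (b) and (c), let $W$ be a stratum of order $n$ and
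$\gamma:\Ss^k\to\Mm\cap\mu_f^{-1}(W)\subset\Rr$, $k\ge0$. If $n>0$, assume that
$\mu_f\circ\gamma$ is null-homotopic in $W$. Choose $[a,b]\subset h(\RR)$
containing all values of the potentials $h\circ\gamma(s)$, with $a<-n^2<b$. The
constants $a,b$ are not in $\mu^{-1}(W)$. Corollary~\ref{coro:linear} and
Proposition~\ref{prop:lift} show that $\gamma$ is null-homotopic in
$\Mm\cap\mu_f^{-1}(W)$.

Proposition~\ref{prop:lift} with $k=-1$ and $q=-n^2$ gives $u\in\Rr$ with
$\mu_f(u)=\mu(-n^2)$. This completes (b). For $n>0$ we have proved connectedness
and injectivity on homotopy groups. Surjectivity follows from a local section of
$\mu_f$ through $u$, defined on a set $O$ as in the proof of
Corollary~\ref{coro:linear}.
\end{pf}

\section{A normal form for one component}

Hilbert manifolds are smooth, separable, metrizable and modeled on $\HH$. We use
three known results.

\begin{fact}[\cite{BK}, \cite{EE}]\label{fact:H}
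A contractible Hilbert manifold is diffeomorphic to $\HH$.
\end{fact}

\begin{fact}[\cite{BST1}, Proposition 3.1]\label{fact:extend}
Suppose that a homotopy equivalence $(\Vv,\partial\Vv)\to(\Vv',\partial\Vv')$ of
Hilbert manifolds with boundary restricts to a diffeomorphism of the boundaries.
Then this restriction extends to a diffeomorphism $\Vv\to\Vv'$.
\end{fact}

\begin{fact}[\cite{BST3}, Proposition 5.2]\label{fact:product}
Let $\Vv$ be a Hilbert manifold with boundary and $\Ll$ a closed submanifold of
finite codimension, possibly empty, transversal to $\partial\Vv$ and with
$\partial\Ll=\Ll\cap\partial\Vv$. If the inclusions $\partial\Vv\subset\Vv$,
$\partial\Ll\subset\Ll$ and $\partial\Vv\sm\partial\Ll\subset\Vv\sm\Ll$ are
homotopy equivalences, then $(\Vv,\Ll)$ is diffeomorphic to
$(\partial\Vv,\partial\Ll)\times[1,\infty)$.
\end{fact}

After composing with a product map, we may assume that the last diffeomorphism
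takes $v\in\partial\Vv$ to $(v,1)$. For gluing we need the standard uniqueness
of collars, in the following form.

\begin{lemma}\label{lemma:collar}
Let $Y$ be a Hilbert manifold and $L\subset Y$ a closed submanifold, possibly
empty. Let $\psi$ be a germ along $Y\times\{0\}$ of a diffeomorphism of
$(Y,L)\times[0,\infty)$, fixing $Y\times\{0\}$ pointwise. Then $\psi$ extends to
a diffeomorphism of this pair which is the identity on $Y\times[1,\infty)$.
\end{lemma}

\begin{pf}
Write $\psi=(\psi_1,\psi_2)$. The germs $(\psi_1(y,st),\psi_2(y,st)/s)$,
$s\in[0,1]$, join $\psi$ smoothly to a map $(y,c(y)t)$ with $c>0$, which we join
linearly to the identity. The time dependent velocity field of this isotopy
vanishes on $Y\times\{0\}$ and is tangent to $L\times[0,\infty)$. Multiply it by
a cutoff function equal to $1$ near $Y\times\{0\}$, supported in a part of
$Y\times[0,1)$ where the field is defined and bounded, for all times, in a
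complete Riemannian metric. The resulting flow gives the extension.
\end{pf}

Set $\widehat\Sigma_n=\{|z-2\pi n|\le\rho_n(x,y)\}$, where $\rho_0=0$ and
$\rho_n=\arctan\sqrt{x^2+y^2}$ for $n>0$. The boundary of $\widehat\Sigma_n$ is
$\Sigma_n$.

\begin{prop}\label{prop:one}
For $n\in J_f$ there is a diffeomorphism
$\theta_n:(\Mm,\Cc_n)\to(\RR^3,\Sigma_n)\times\HH$ which takes $\Uu_n^+$ and
$\Uu_n^-$ to the regions above and below $\widehat\Sigma_n\times\HH$,
respectively. For $n>0$ it takes $\Mm\cap\mu_f^{-1}(g_n)$ to
$\{(0,0,2\pi n)\}\times\HH$.
\end{prop}

\begin{pf}
Let $n>0$. The equation $\mu_f=g_n\exp\sigma$ defines a map $\sigma$ from a
neighborhood of $\widehat\Cc_n$ to $\Omega\subset\RR^3$, which is a submersion
along $\widehat\Cc_n$. The closed submanifold $\Zz=\sigma^{-1}(0)$ of $\Mm$ is
contractible by Theorem~\ref{theo:strata}, hence diffeomorphic to $\HH$.

Let $\nu$ be a smooth retraction of a neighborhood of $\Zz$ onto $\Zz$. The map
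$(\sigma,\nu)$ is a diffeomorphism from a smaller neighborhood onto a
neighborhood of $\{0\}\times\Zz$ in $\RR^3\times\Zz$. Write $D_r\subset\RR^3$
for the closed ball of radius $r$. For a sufficiently small smooth function
$\epsilon:\Zz\to(0,\infty)$, the map $\theta=(\sigma/(\epsilon\circ\nu),\nu)$
identifies a closed neighborhood of $\Zz$ in $\Mm$ with $D_2\times\Zz$. Since
$\cone$ is invariant under dilations, $\Cc_n$ corresponds to $\cone\times\Zz$ in
this chart. Set
\[ \Dd=\theta^{-1}(D_1\times\Zz),\qquad\Vv=\Mm\sm\interior\Dd,\qquad
\Ll=\Cc_n\cap\Vv. \]

We check the hypotheses of Fact~\ref{fact:product}. The sets $\Mm$ and $\Dd$ are
contractible and $\partial\Vv\cong\Ss^2\times\Zz$ is simply connected. Excision
gives $H_\ast(\Vv,\partial\Vv)=0$, and van Kampen's theorem gives
$\pi_1(\Vv)=1$. So $\partial\Vv\subset\Vv$ is a homotopy equivalence.

The set $\Mm\sm\Zz$ is the union of five parts: the preimages of the three
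strata other than the vertex, and $\Uu_n^\pm$. Radial motion in $\Dd$
deformation retracts each part $Y$ onto $Y\cap\Vv$. It remains to see that
$Y\cap\partial\Vv\subset Y$ is a homotopy equivalence. For the first three
parts, $\mu_f$ is a homotopy equivalence from both sets to the stratum, by the
chart $\theta$ and by Theorem~\ref{theo:strata}(c), respectively. For the other
two, note that $\Dd\sm\widehat\Cc_n$ has two components, corresponding to the
solid cones $\pm z>\sqrt{x^2+y^2}$. One lies in $\Uu_n^+$ and the other in
$\Uu_n^-$: by the first order formula, $u\mp\tau h'(u)\in\Uu_n^\pm$ for
$u\in\Zz$ and small $\tau>0$. Thus $\Uu_n^\pm\cap\partial\Vv$ is the product of
a spherical cap with $\Zz$. It is contractible, as is $\Uu_n^\pm$.

Fact~\ref{fact:product} now gives a diffeomorphism from $(\Vv,\Ll)$ to
$(\RR^3\sm\interior D_1,\ \cone\sm\interior D_1)\times\Zz$, equal to $\theta$ on
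$\partial\Vv$. By Lemma~\ref{lemma:collar} we may assume that it equals $\theta$
near $\partial\Vv$. Gluing, we get $(\Mm,\Cc_n)\cong(\RR^3,\cone)\times\HH$.
Reflect in $z$ if necessary, and compose with the diffeomorphism
\[ (x,y,z)\mapsto\Big(x,\ y,\ 2\pi n+z\,\frac{\arctan r}{r}\Big),\qquad
r=\sqrt{x^2+y^2}. \]

For $n=0$ use $\sigma=-\lambda_0:\Mm\to\RR$ and $\Zz=\Cc_0$. The derivative of
$\sigma$ is $w\mapsto-\int h'(u)wv^2$, with $v$ the normalized positive
eigenfunction, so it is nonzero on $\Cc_0\subset\Rr$. Now
$\Dd\cong[-1,1]\times\Zz$. The two components of $\Vv$ are deformation retracts
of $\Uu_0^\pm$, so they are contractible, as are their boundaries.
Fact~\ref{fact:product} with $\Ll=\emptyset$ and Lemma~\ref{lemma:collar} give
$(\Mm,\Cc_0)\cong(\RR,\{0\})\times\HH\cong(\RR^3,\Sigma_0)\times\HH$.
\end{pf}

\section{Proof of the main theorem}

\begin{pf}[Proof of Theorem~\ref{theo:main}]
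If $J_f=\emptyset$, the result follows from Lemma~\ref{lemma:empty},
Theorem~\ref{theo:strata} and Fact~\ref{fact:H}. Otherwise, consider the open
sets
\[ \Oo_n=\{u\in\Mm\mid\lambda_{n-1}^++\lambda_n^-<0<
\lambda_n^++\lambda_{n+1}^-\}\supset\widehat\Cc_n, \]
where the first inequality is omitted for $n=0$. They are disjoint and locally
finite. For $n<m$ we have $\Oo_m\subset\Uu_n^+$ and $\Oo_n\subset\Uu_m^-$.

We first adjust $\theta_n$, $n\in J_f$, so that the slab
$\Aa_n=\theta_n^{-1}\{|z-2\pi n|\le\pi/2\}$ lies in $\Oo_n$. There are smooth
functions $\alpha,\beta$ on $\RR^2\times\HH$ with $\rho_n<\alpha<\beta<\pi/2$
and $\{|z-2\pi n|\le\beta\}\subset\theta_n(\Oo_n)$. Indeed, constants work
locally and can be patched by a partition of unity. Let $\chi$ be smooth and
nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Compose
$\theta_n$ with the diffeomorphism which changes only $\tilde z=z-2\pi n$, by
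\[ \tilde z\mapsto\tilde z+\operatorname{sign}(\tilde z)
\Big(\frac\pi2-\beta\Big)\,
\chi\Big(\frac{|\tilde z|-\alpha}{\beta-\alpha}\Big). \]
The new $\theta_n$ still satisfies Proposition~\ref{prop:one}, and
$\Aa_n\subset\Oo_n$.

Set $\Hh_n^\pm=\theta_n^{-1}\{\pm(z-2\pi n)\ge\pi/2\}\subset\Uu_n^\pm$. For
$n<m$ in $J_f$, the closed half-spaces $\Hh_n^-\cup\Aa_n$ and
$\Aa_m\cup\Hh_m^+$ are disjoint. Hence, if $n,n+1\in J_f$, the set
$\Bb_n=\Hh_n^+\cap\Hh_{n+1}^-$ is a manifold whose boundary has two contractible
components, $\partial\Hh_n^+$ and $\partial\Hh_{n+1}^-$. Retracting the two
half-spaces onto their boundaries shows that $\Bb_n$ is a retract of $\Mm$, so
it is contractible.

The maps $\theta_n$ and $\theta_{n+1}$ identify $\partial\Bb_n$ with the
boundary of the convex set
\[ \{2\pi n+\pi/2\le z\le2\pi n+3\pi/2\}\subset\RR^3\times\HH. \]
This identification extends continuously to $\Bb_n$, and any extension is a
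homotopy equivalence of pairs. By Fact~\ref{fact:extend} it extends to a
diffeomorphism. By Lemma~\ref{lemma:collar} we may take the latter equal to
$\theta_n$ and $\theta_{n+1}$ near the respective boundary components.

The manifold $\Mm$ is the locally finite union of the sets $\Aa_n$, the sets
$\Bb_n$, the half-space $\Hh^-_{\min J_f}$ and, if $J_f$ is finite, the
half-space $\Hh^+_{\max J_f}$. These pieces meet only along common boundary
components. Use the diffeomorphisms just constructed on the $\Bb_n$, and the
corresponding $\theta_n$ on the other pieces. Together they form a
diffeomorphism $\Mm\to\RR^3\times\HH$ which takes $\Cc_n$ to
$\Sigma_n\times\HH$ for all $n\in J_f$, with the required behavior at the
vertices. The other $\Cc_n$ are empty by Lemma~\ref{lemma:empty}.
\end{pf}

\section{Degenerate resonances}

To prove the positive statements of Theorem~\ref{theo:sharp} we put the points
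of $\Ee$ back, using the following result and a fiber preserving variant.

\begin{fact}[\cite{Bessaga}, \cite{West}]\label{fact:delete}
For any ball $B$ about $0\in\HH$ there is a diffeomorphism $\HH\sm\{0\}\to\HH$
equal to the identity outside $B$.
\end{fact}

The variant is a standard application of Bessaga's incomplete norm technique. We
include the short proof.

\begin{lemma}\label{lemma:delete}
There is a homeomorphism $(\RR^3\times\HH)\sm\{0\}\to\RR^3\times\HH$ which
preserves the first coordinate and is the identity outside a prescribed
neighborhood of $0$.
\end{lemma}

\begin{pf}
Let $\omega(y)=\sup_{j\ge1}4^{-j}|y_j|$ and let $e_j$ be the standard basis of
$\HH$. Define $\beta:(0,\infty)\to\HH$ by $\beta=0$ on $[1,\infty)$,
$\beta(2^{-j})=e_1+\dots+e_j$, and affine interpolation. This path is
$\frac12$-Lipschitz for the norm $\omega$. Consider
\[ (\xi,y)\mapsto\big(\xi,\ y+\beta(|\xi|+\omega(y))\big). \]
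Finding a preimage of $(\xi,y')$ amounts to solving
$\tau=|\xi|+\omega(y'-\beta(\tau))$ with $\tau>0$. The right side is
$\frac12$-Lipschitz in $\tau$. It has a positive limit as $\tau\to0$, because
$(1,1,\dots)\notin\HH$. So there is a unique solution, continuous in $(\xi,y')$,
and the map is a homeomorphism. It is the identity outside
$\{|\xi|\le1,\ \omega(y)\le1\}$.

Take the homeomorphism of $\HH$ which, on each ray, is the identity up to norm
$1/2$, is affine afterwards, and takes the point with $\|y\|=1$ to the point
with $\omega(y)=1$. Conjugating by it makes the support bounded, and conjugating
by a dilation makes the support small.
\end{pf}

A \textit{bump} is a nonzero smooth nonnegative function supported in a short
interval. In \cite{BST3}, three bumps control the monodromy to first order. They
still control it topologically at points where $D\mu_f$ vanishes, provided that
$h$ is monotone.

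\begin{lemma}\label{lemma:topsub}
Suppose that $h$ is strictly monotone near $x_0$. Then there is a homeomorphism
from a neighborhood of the constant $x_0$ in $X$ to a neighborhood of $0$ in
$\RR^3\times\HH$, taking $x_0$ to $0$, whose first coordinate is
$\sigma(u)=\log(\mu_f(x_0)^{-1}\mu_f(u))$.
\end{lemma}

\begin{pf}
Work in a small ball about $x_0$. By Sturm comparison there is a closed interval
$T\subset(0,2\pi)$ in which no nonzero solution of $v''=h(u)v$ vanishes twice,
for any $u$ in the ball. Take bumps $\ell_1,\ell_2,\ell_3$ supported in disjoint
closed intervals inside $\interior T$, ordered from left to right. Identify
their span with $\RR^3$ and its orthogonal complement in $X$ with $\HH$, and let
$P$ be the projection onto $\HH$. The map $w\mapsto(\sigma(x_0+w),Pw)$ differs
from the identity by a bounded continuous map with values in $\RR^3$. By
Schauder's invariance of domain theorem (\cite{GD}), it is open if it is
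injective.

Suppose that $u$ and $\tilde u=u+\sum c_i\ell_i$ have the same monodromy, with
$c\ne0$. The difference $d=h(\tilde u)-h(u)$ has the sign of $c_i$ where
$\ell_i>0$, and vanishes elsewhere. Let $v''=h(u)v$ and
$\tilde v''=h(\tilde u)\tilde v$. The Cauchy data of $v$ and $\tilde v$ are
carried from $0$ to $2\pi$ by the same matrix of determinant $1$, so
\[ \int d\,v\tilde v=\big[v\tilde v'-v'\tilde v\big]_0^{2\pi}=0. \]
Choose $v\not\equiv0$ vanishing either at the left end of $T$ or between the
first two bumps. Choose $\tilde v\not\equiv0$ vanishing either at the left end
of $T$ or between the last two. Up to a global sign, these choices give
$v\tilde v$ every sign pattern on the three supports. For one of them
$d\,v\tilde v$ has constant sign and is not identically zero, a contradiction.
\end{pf}

We turn to the obstruction to smoothness.

\begin{prop}\label{prop:necessary}
Suppose that $(X,\Cc^\ast)$ is diffeomorphic to $(\RR^3,\Sigma')\times\HH$,
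where $\Sigma'$ is a union of sets $\Sigma_n$. Then every $x_0\in E$ is a strict
local extremum of $h$.
\end{prop}

\begin{pf}
Let $h(x_0)=-n^2$ and $\varphi(x)=h(x_0+x)+n^2$, so that $\varphi(x)=O(x^2)$.
Since $\Cc^\ast$ has empty interior, $\varphi$ vanishes on no interval. Assume
that $x_0$ is not a strict local extremum.

Suppose first that $\varphi\ge0$ near $0$, or that $\varphi\le0$ near $0$. Then
the zeros of $\varphi$ accumulate at $0$, and $x_0\in\Cc^\ast$. Near $x_0$ only
the eigenvalues $\lambda_n^\pm$ can vanish. By strict monotonicity, a critical
point $u$ near $x_0$ satisfies $\varphi(u-x_0)\equiv0$, so it is constant. Thus
$\Cc^\ast$ is locally contained in a line, which is false in the model.

So $\varphi$ takes both signs in every neighborhood of $0$. Write
$\lambda(u)=\lambda_n^+(h\circ u)$, and note that $\lambda(x_0+x)=\varphi(x)$
for constants $x$. We have:
\begin{equation}\label{eq:sign}
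\lambda\textrm{ cannot take both signs on a connected open set disjoint from }
\Cc^\ast.
\end{equation}
Indeed, its zeros in such a set are isolated points of $\Cc$, so they are
countable and do not separate. As $\Cc^\ast$ is closed, it follows that
$x_0\in\Cc^\ast$.

The model provides a neighborhood $O$ of $x_0$ and a submersion $\sigma$ from
$O$ to $\RR$ or $\RR^3$, with $\sigma(x_0)=0$ and
$\Cc^\ast\cap O=\sigma^{-1}(K)$. Here $K=\{0\}$ or $K=\cone$, respectively. Let
$\Lambda$ be the open convex cone $(0,\infty)$ or $\{z>\sqrt{x^2+y^2}\}$. We may
assume that the sets $O^\pm=\sigma^{-1}(\pm\Lambda)$ are connected. Let
$L=D\sigma(x_0)$.

The translations $u\mapsto u(\cdot+\tau)$ are linear isometries of $X$ which fix
$x_0$ and preserve $\Cc^\ast$. They preserve $L^{-1}(K)$, the set of velocities
at $x_0$ of $C^1$ curves in $\Cc^\ast$. They therefore preserve
$\ker L=\{w\mid w+L^{-1}(K)=L^{-1}(K)\}$. Since their orbits are connected, they
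also preserve $L^{-1}(\Lambda)$. Averaging an orbit in this open convex set
yields a constant function in it. Changing the sign of $\sigma$ if needed, we
get $L(1)\in\Lambda$.

The space $(\ker L)^\perp$ is finite dimensional and translation invariant, so
it consists of trigonometric polynomials. Fix an integer $l>2n$ larger than
their degrees. If $w\in X$ has period $2\pi/l$ and mean $\bar w$, then
$Lw=\bar w\,L(1)$. Hence, if $\bar w\ne0$ and $x\ne0$ is small, $x_0+xw$ lies in
$O^+$ or $O^-$ according to the sign of $x\bar w$. The case $w=1$ shows that
$\lambda$ takes both signs on $O^+\cup O^-$. By \eqref{eq:sign}, $\lambda\ge0$
on one of these sets and $\lambda\le0$ on the other. We conclude that, for each
$w$ of period $2\pi/l$ with $\bar w<0$,
\begin{equation}\label{eq:opposite}
\varphi(x)\,\lambda(x_0+xw)\le0\quad\textrm{for all small }x.
\end{equation}

We now contradict \eqref{eq:opposite}. Let
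$M(\epsilon)=\max_{|x|\le\epsilon}|\varphi(x)|>0$. Since
$M(\epsilon)=O(\epsilon^2)$, there are $\epsilon_j\to0$ with
$M(\epsilon_j/2)\le M(\epsilon_j)/3$. Choose $|x_j|\le\epsilon_j$ with
$|\varphi(x_j)|=M(\epsilon_j)$. Take a smooth $w$ of period $2\pi/l$ with
$|w|\le1$, equal to $1$ on a fraction $0.30$ of the circle and to $-1/2$ on a
fraction $0.69$. Then $\bar w\le0.31-0.345<0$. The functions
$d_j=\varphi(x_jw)$ satisfy $|d_j|_{L^\infty}=|\varphi(x_j)|$ and
\[ \bar d_j/\varphi(x_j)\ \ge\ 0.30-0.69/3-0.01=0.06 . \]
They have no Fourier modes of orders $1,\dots,2n$. The first order formula gives
$\lambda(x_0+x_jw)=\bar d_j+O(\varphi(x_j)^2)$, which has the sign of
$\varphi(x_j)$ for large $j$. This contradicts \eqref{eq:opposite}.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{theo:sharp}]
Under the condition in (c), which is implied by those in (a) and (b), the set
$E$ is closed and discrete, and $\Ee$ consists of the constants in $E$. Surround
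them by small, disjoint, locally finite closed balls in $X$. By strict
monotonicity of the eigenvalues, each strict local extremum in $E$ is an
isolated point of $\Cc$. We may assume that its ball contains no other point of
$\Cc$. By Theorem~\ref{theo:main} and Lemma~\ref{lemma:topsub}, $\Cc$ has no
other isolated points.

Apply Fact~\ref{fact:delete} inside the ball of each extremum. Inside the other
balls apply Lemma~\ref{lemma:delete} in the chart of Lemma~\ref{lemma:topsub};
this preserves $\mu_f$. We obtain a homeomorphism
$(\Mm,\Cc\sm\Ee)\to(X,\Cc^\ast)$, which is a diffeomorphism under the condition
in (b). Theorem~\ref{theo:main} now gives (c) and the sufficiency in (a) and (b).

Necessity in (b), for any $\Sigma'$, is Proposition~\ref{prop:necessary}. If
$(X,\Cc)$ is diffeomorphic to some $(\RR^3,\Sigma')\times\HH$, then
$\Cc=\Cc^\ast$. By the same proposition, a point of $E$ would be a strict local
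extremum, hence isolated in $\Cc$. So $E=\emptyset$.
\end{pf}

\section{Nonlinearities depending on $t$}

Lemma~\ref{lemma:key} uses that the bounds $a$ and $b$ are constant. This cannot
be avoided: in the models above each component has a connected set of singular
points, and this property can fail when $f$ depends on $t$.

\begin{prop}
There is a smooth $f:\Ss^1\times\RR\to\RR$ with $\partial_x^2f>0$ such that the
critical set of $u\mapsto-u''+f(t,u)$ has a connected component whose set of
singular points is disconnected.
\end{prop}

\begin{pf}
Fix a small $\kappa>0$ and let $\omega=1+\kappa$, $q_0=-\omega^2$. For
$j=1,\dots,4$, let $\eta_j$ be a bump of integral $1$ and width
$\epsilon\ll\kappa$ centered at $t_j=j\pi/2\omega$. Take
$\partial_xf=q_0+(\epsilon+\sum\eta_j)\tanh x$ and write
$q=\partial_xf(\cdot,u)$. The map $u\mapsto\mu(q)$ is a submersion, so the
singular set of $\Cc_1=\{\lambda_1^-\lambda_1^+=0\}$ is $\Zz=\{\mu(q)=g_1\}$.

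The matrix $Y=\Phi_{q_0}^{-1}\Phi_q$ solves $Y'=(q-q_0)N_{q_0}Y$. Evaluating
$N_{q_0}$ at the points $t_j$ and using Gronwall's inequality we get, uniformly
in $u$ as $\epsilon\to0$,
\[ Y(2\pi)=\begin{pmatrix}1&0\\c_4&1\end{pmatrix}
\begin{pmatrix}1&c_3\\0&1\end{pmatrix}\begin{pmatrix}1&0\\c_2&1\end{pmatrix}
\begin{pmatrix}1&c_1\\0&1\end{pmatrix}+o(1). \]
Here $c_j=\int\eta_j\tanh u$ for even $j$, and
$c_j=-\omega^{-2}\int\eta_j\tanh u$ for odd $j$. With $d=1+c_2c_3$, the equation
$\Phi_q(2\pi)=I$ reads, up to $o(1)$,
\[ d=\cos2\pi\kappa,\qquad dc_1+c_3=-\omega^{-1}\sin2\pi\kappa,\qquad
dc_4+c_2=\omega\sin2\pi\kappa. \]
The first equation shows that $c_2\ne0$ on $\Zz$ for small $\epsilon$. For
$c_2=\pm\kappa$, the limit system has a nondegenerate solution $(c_1,c_3,c_4)$
of size $O(\kappa)$. Realize the nearby values of $c$ by a continuous family of
functions $u$ which are constant on the support of each $\eta_j$. For small
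$\epsilon$, Brouwer degree gives exact solutions of $\Phi_q(2\pi)=I$ with
$c_2=\kappa$ and with $c_2=-\kappa$. Their potentials are $L^1$-close to $-1$,
so they lie in $\Zz$. Thus $\Zz$ is disconnected.

Finally, $\lambda_1^\pm$ increase strictly along each line $u+\RR$, and they
change sign on it, by comparison with a point of $\Zz$. So $\Cc_1$ is the union
of two intersecting continuous graphs over the functions of mean zero. It is
therefore a connected component of the critical set.
\end{pf}

\end{document}
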